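\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sI}{\mathscr{I}}

\begin{document}

\title{Continuous Almost Regular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block Gorman et al.\ proved that a continuous function whose graph is recognized by a B\"uchi automaton in base $r$ is locally affine on a dense open set. They asked whether this holds for the continuous definable functions of every expansion of $(\R,<,+)$ that is not of field-type. We show that it does not. One counterexample is $C^1$. Another is nowhere differentiable and generates a structure with a decidable theory. In the positive direction, we extend their theorem to graphs with boundedly many distinct pieces in infinitely many grids, and show that no unbounded growth rate can be allowed. We also extend it to all decidable expansions of the structure of base $r$ digits. Finally, we show that an expansion of $(\R,<,+)$ by a space filling curve defines every compact set.
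\end{abstract}

\maketitle

\section{Introduction}

A real function is \textbf{$(r,s)$-regular} if a B\"uchi automaton accepts exactly the expansions of the points of its graph, with inputs written in base $r$ and outputs in base $s$. It is \textbf{$r$-regular} if this holds with $s=r$. Continuing work of Chaudhuri, Sankaranarayanan, and Vardi~\cite{CSV}, Block Gorman et al.~\cite{CRF} proved that a continuous $r$-regular function $[0,1]\to[0,1]$ is locally affine on a dense open set, and that it is affine if it is differentiable.

This is evidence for a much more general principle. An expansion of $(\R,<,+)$ is of \textbf{field-type} if it defines, on some interval with its usual order, an ordered field isomorphic to $\R$. It is \textbf{type A} if no somewhere dense subset of $\R$ carries a definable order of type $\omega$, \textbf{type C} if it defines every compact set, and \textbf{type B} otherwise. The $r$-regular functions are definable in the type B structure $\sT_r$, the expansion of $(\R,<,+)$ by a predicate for base $r$ digits. Three problems are left open in~\cite{CRF}:
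\begin{enumerate}
\item If $f:[0,1]\to\R$ is continuous and nowhere locally affine, is $(\R,<,+,f)$ of field-type? Equivalently, is every continuous function on $[0,1]$ that is definable in a type B expansion locally affine on a dense open set?
\item Can a type B expansion define a continuous surjection $[0,1]\to[0,1]^2$?
\item When $r\neq s$, are differentiable $(r,s)$-regular functions affine, and is differentiability decidable?
\end{enumerate}
The first is~\cite[Questions 7.1 and 7.2]{CRF}. Hieronymi and Walsberg~\cite[Question 1.4]{HW} count it among the main open questions about expansions of $(\R,<,+)$. We answer all three.

\medskip
Our starting point is a measure of how far a set is from being regular. The \textbf{$N$-pieces} of $X\subseteq\R^d$ are the sets
\[
(NX-a)\cap[0,1)^d,\qquad a\in\Z^d,
\]
where $N$ is a positive integer. Let $\kappa_N(X)$ be the number of distinct $N$-pieces. For a function $f$, we write $\kappa_N(f)$ for the number of $N$-pieces of its graph. If $f$ is $r$-regular, then $\kappa_{r^n}(f)$ is bounded.

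\begin{thmA}\leavevmode
\begin{enumerate}
\item Let $f:[0,1]^d\to\R$ be continuous with $\liminf_{N\to\infty}\kappa_N(f)<\infty$. Then $f$ is Lipschitz and is locally affine on a dense open set, where its gradient takes finitely many values, all rational. If $f$ is differentiable, then $f$ is affine.
\item Let $r\geq2$ and let $g:\N\to\R$ tend to infinity. Then there is a nowhere locally affine $C^1$ function $f:[0,1]\to[0,1]$ with $\kappa_{r^n}(f)\leq g(n)$ for all large $n$.
\end{enumerate}
\end{thmA}

\noindent Part (1) yields the main theorem of~\cite{CRF} in any number of variables (Corollary~\ref{cor:regular}). Counting pieces also answers Question (3) positively (Proposition~\ref{prop:bases}). Our main result is that Question (1) has a negative answer.

\begin{thmB}\leavevmode
\begin{enumerate}
\item For every $r\geq 2$ there is a nowhere locally affine $C^1$ function $f:[0,1]\to[0,1]$ such that $(\sT_r,f)$ is type B.
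\item There is a continuous nowhere differentiable function $f:[0,1]\to\R$ such that $(\R,<,+,f)$ is type B and has a decidable theory.
\end{enumerate}
Neither structure is of field-type.
\end{thmB}

\noindent An expansion that defines a non-affine $C^2$ function is of field-type, by an argument of Marker, Peterzil, and Pillay~\cite{MPP}; see~\cite[Fact 1.1]{HW}. Part (1) shows that $C^2$ cannot be lowered to $C^1$, which answers another question in~\cite{HW}. By~\cite[Theorem F]{HW}, a $C^1$ counterexample cannot have a decidable theory. The principle does survive in the following form.

\begin{thmC}
Let $\sR$ be an expansion of $\sT_r$ that does not interpret second-order arithmetic, for instance one with a decidable theory. Then every continuous definable function $[0,1]^d\to\R$ is locally affine on a dense open set.
\end{thmC}

\noindent The case $\sR=\sT_r$, $d=1$ is~\cite[Theorem 7.3]{CRF}. By Theorem B, neither assumption on $\sR$ can be dropped. Our last theorem answers Question (2).

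\begin{thmD}
If $h:[0,1]\to[0,1]^2$ is a continuous surjection, then $(\R,<,+,h)$ defines every compact set.
\end{thmD}

\noindent It was known that such an $h$ is definable neither in a type A expansion~\cite{FHW} nor in $\sT_r$~\cite{CRF}.

\medskip
The proofs draw on several earlier ideas. The numbers $\kappa_{r^n}$ count, level by level, the $r$-kernel of Adamczewski and Bell~\cite{AB}, and are an analogue of automaticity~\cite{SB}. Counting arguments were used to exclude fields from $\omega$-automatic structures in~\cite{AGKP}. Our two counterexamples are lacunary variants of the classical constructions of Takagi and Bolzano. The decidability proof combines the Feferman--Vaught theorem~\cite{FV} with one-parameter Presburger arithmetic~\cite{BGW,MS}. Theorems C and D use a coding argument of Elgot and Rabin~\cite{ER} and Thomas~\cite{Th}, which Balderrama and Hieronymi~\cite{BH} applied to expansions of the real line. The device of storing a sequence in the approximations of a single real number comes from~\cite{HT,HWm}.

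\section{Preliminaries}

Throughout, $r,s\geq 2$ denote integers when used as bases, $\sR$ is an expansion of $(\R,<,+)$, and definitions and interpretations may use parameters unless we say otherwise. Intervals of $\R$ are nondegenerate. For a continuous $h:[0,1]\to\R^d$ we set
\[
m_h(t):=t+\max\{\|h(x)-h(y)\|_\infty : |x-y|\leq t\}.
\]
This is a subadditive increasing homeomorphism of $[0,\infty)$, definable from $h$. Its inverse is superadditive.

\subsection{Counting pieces}

\begin{lem}\label{lem:count}
Let $X,Y\subseteq\R^d$.
\begin{enumerate}
\item Complements, permutations of coordinates, and products with $\R$ do not change $\kappa_N$.
\item $\kappa_N(X\cap Y)\leq\kappa_N(X)\kappa_N(Y)$.
\item If $\pi$ is a coordinate projection, then $\kappa_N(\pi(X))\leq2^{\kappa_N(X)}$.
\item Every fiber $X_c=\{y:(c,y)\in X\}$ satisfies $\kappa_N(X_c)\leq\kappa_N(X)$.
\item If $f$ is continuous on an interval containing $x,y$, and $\lfloor Nx\rfloor=\lfloor Ny\rfloor$, then $N|f(x)-f(y)|\leq\kappa_N(f)$.
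\end{enumerate}
\end{lem}
\begin{proof}
Statements (1) and (2) are clear. Each piece of $\pi(X)$ is a union of projections of pieces of $X$, which gives (3). For (4), write $Nc=a+t$ with $a$ integral and the coordinates of $t$ in $[0,1)$. The piece of $X_c$ at $b$ is the fiber over $t$ of the piece of $X$ at $(a,b)$. In (5), the graph meets at least $N|f(x)-f(y)|$ squares of one column. The corresponding pieces are nonempty and have disjoint projections, so they are distinct.
\end{proof}

A subset of $[0,1]^d$ is \textbf{$r$-recognizable} if a B\"uchi automaton accepts exactly the base $r$ expansions of its points. The next lemma is well known; compare~\cite{CLR}.

\begin{lem}\label{lem:recognizable}
An $r$-recognizable set has only finitely many $r^n$-pieces, as $n$ ranges over $\N$.
\end{lem}
\begin{proof}
The piece at $a\in\{0,\dots,r^n-1\}^d$ is determined by the set of states that the automaton can reach on reading the $n$ digits of $a$. If some coordinates of $a$ equal $r^n$, we record which ones, and read the first $n$ digits of $1=0.(r-1)(r-1)\dots$ in those coordinates. All other pieces are empty.
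\end{proof}

\subsection{Logic}
Let $V_r(x,u,k)$ hold if $u$ is an integer power of $r$ and $k=\lfloor x/u\rfloor\bmod r$. Set $\sT_r:=(\R,<,+,V_r)$. A subset of $[0,1]^d$ is $r$-recognizable if and only if it is definable in $\sT_r$ without parameters~\cite{BRW}. The finite base $r$ expansions in $[0,1)$, ordered first by length and then by size, show that no expansion of $\sT_r$ is type A.

\begin{fact}[{\cite[Theorem B and Fact 1.3]{HW}}]\label{fact:HW}
If $\sR$ is type A, then every continuous definable function on an open interval is $C^1$ on a dense open set. If $\sR$ is not type A, then it is of field-type if and only if it is type C.
\end{fact}

\noindent \textbf{Second-order arithmetic} is the structure $(\mathcal P(\N),\N,\in,+,\cdot)$. Every type C expansion interprets it. A structure that interprets it has an undecidable theory, as Robinson arithmetic is finitely axiomatized and essentially undecidable.

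\subsection{Coding by orbits}
A \textbf{monadic copy of $\N$} in $\sR$ is a definable ordered set of type $\omega$ all of whose subsets belong to one definable family. We identify such a copy with $\N$, and can then quantify over subsets of $\N$. A \textbf{block} is a nonempty finite interval of $\N$. We regard numbers as blocks of size one.

Let $\sigma$ be a definable partial map from blocks to blocks with $\min\sigma(I)>\max I$. The \textbf{orbit} of $I$ consists of $I,\sigma(I),\sigma^2(I),\dots$, as far as these are defined. An increasing sequence of disjoint blocks is determined by its set of left endpoints and its set of right endpoints. Hence the relation ``$J$ is in the orbit of $I$'' is definable. The following is the argument of~\cite{ER,Th}.

\begin{lem}\label{lem:coding}
Let $E$ be a definable set of blocks whose orbits are infinite and pairwise disjoint. Then for each $d$, all subsets of $E^d$ belong to one definable family. In particular, if $E$ is infinite, then $\sR$ interprets second-order arithmetic.
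\end{lem}
\begin{proof}
Let $A\subseteq E^d$ be nonempty. Write its tuples one after another, with repetitions if necessary, as an infinite sequence $e_0,e_1,\dots$ in $E$. Choose an increasing sequence of disjoint blocks $J_i$ with $J_i$ in the orbit of $e_i$. Then $e_i$ is definably recovered from $J_i$. So a fixed formula defines $A$ from the three sets $\{\min J_i:i\in\N\}$, $\{\max J_i:i\in\N\}$, and $\{\min J_{di}:i\in\N\}$.
\end{proof}

\section{Proof of Theorem A}

\subsection{Boundedly many pieces}
Let $\Q_K$ be the set of rationals with denominator at most $K$. It is closed and discrete.

\begin{prop}\label{prop:onevar}
Let $f:[0,1]\to\R$ be continuous, with $\kappa_N(f)\leq K$ for infinitely many $N$. Then $f$ is $K$-Lipschitz, $f'(x)\in\Q_K$ whenever $f'(x)$ exists, and every subinterval of $[0,1]$ contains an interval on which $f$ is affine.
\end{prop}
\begin{proof}
We only consider $N$ with $\kappa_N(f)\leq K$. Lemma~\ref{lem:count}(5) and continuity give $|f(x)-f(y)|\leq K|x-y|+2K/N$. Thus $f$ is $K$-Lipschitz.

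The fractional part of $Nf(a/N)$ is determined by the piece of the square that contains $(a/N,f(a/N))$. It therefore takes at most $K$ values. By the pigeonhole principle:
\begin{itemize}
\item[($*$)] among any $K+1$ consecutive points of $N^{-1}\Z\cap[0,1]$ there are $x<y$ with $\frac{f(y)-f(x)}{y-x}\in\Q_K$.
\end{itemize}
If $f'(z)$ exists, apply ($*$) to points within $(K+1)/N$ of $z$. Since $y-x\geq1/N$, the resulting slopes tend to $f'(z)$. Hence $f'(z)\in\Q_K$.

Now let $I\subseteq[0,1]$ be an open interval, and let $L$ be the supremum of the slopes of the chords of $f$ over $I$. Then $g(x):=Lx-f(x)$ is nondecreasing on $I$. Choose $\varepsilon>0$ with $\Q_K\cap(L-\varepsilon,L)=\emptyset$. Some chord of $g$ over $I$ has slope less than $\varepsilon/K$. For large $N$, we may assume by continuity that its endpoints lie over $N^{-1}\Z$ and that its horizontal length is a multiple of $K/N$. By averaging, $g$ increases by less than $\varepsilon/N$ across some $K+1$ consecutive grid points in $I$. Take $x<y$ among them as in ($*$), with slope $q$. Then
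\[
0\leq\frac{L-q}{N}\leq(L-q)(y-x)=g(y)-g(x)<\frac{\varepsilon}{N}.
\]
Thus $q=L$, and the monotone function $g$ is constant on $[x,y]$.
\end{proof}

\begin{lem}\label{lem:baire}
Let $f:[0,1]^d\to\R$ be continuous. Suppose that every segment parallel to a coordinate axis contains a segment on which $f$ is affine with rational slope. Then $f$ is locally affine on a dense open set.
\end{lem}
\begin{proof}
Let $J\times U$ be an open box, where $J$ is an interval. For $q\in\Q$ and an interval $J'\subseteq J$ with rational endpoints, consider the set of $y\in U$ such that $f(\cdot,y)$ is affine of slope $q$ on $J'$. These countably many sets are closed in $U$ and cover $U$, so one has interior. Thus $\partial_1f$ exists and is constant on a smaller box. Repeating this for the other coordinates gives a box on which $f$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Let $K:=\liminf\kappa_N(f)$. By Lemma~\ref{lem:count}(4), Proposition~\ref{prop:onevar} applies on every line parallel to an axis. So $f$ is Lipschitz, and its gradient lies in the finite set $(\Q_K\cap[-K,K])^d$ wherever it exists. By Lemma~\ref{lem:baire}, $f$ is locally affine on a dense open set. If $f$ is differentiable, then its derivative along any segment takes finitely many values, and is constant by Darboux's theorem. Hence $f$ is affine.
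\end{proof}

\subsection{Regular functions}

\begin{cor}\label{cor:regular}
A continuous $r$-regular function $f:[0,1]^d\to[0,1]$ is locally affine with rational coefficients outside a closed nowhere dense Lebesgue null set.
\end{cor}
\begin{proof}
The closed set $C$ of points near which $f$ is not affine is nowhere dense, by Lemma~\ref{lem:recognizable} and Theorem A(1). A continuous function on a box is affine exactly when it preserves midpoints. So $C$ is definable in $\sT_r$ without parameters, and is $r$-recognizable. Its finitely many pieces are nowhere dense. Hence there is $m$ such that, for all $n$, every grid cube of side $r^{-n}$ contains a grid cube of side $r^{-n-m}$ that misses $C$. Thus $C$ is null. The gradients are rational by Theorem A(1). The constant terms are rational because $f$ is rational at rational points, as in~\cite[Section 2.4]{CRF}.
\end{proof}

\begin{prop}\label{prop:bases}
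If $r\neq s$, then a differentiable $(r,s)$-regular function $f:[0,1]\to[0,1]$ is constant. Hence, for $r\neq s$, differentiability of an $(r,s)$-regular function can be checked in time polynomial in the size of its automaton.
\end{prop}
\begin{proof}
As in Lemma~\ref{lem:recognizable}, the graph has only finitely many rescaled pieces in all the grids $r^{-n}\Z\times s^{-n}\Z$ together. The set of pieces in a column determines the function $t\mapsto s^nf((a+t)/r^n)$ on $[0,1)$ modulo $1$, and so by continuity up to a constant. Hence there are $0<c\leq C$ such that the oscillation of $f$ on each grid interval of length $r^{-n}$ is either $0$ or lies in $[cs^{-n},Cs^{-n}]$.

If $r<s$, then the total oscillation is at most $C(r/s)^n$ for all $n$, so $f$ is constant. Suppose $r>s$ and $f$ is not constant. Choose nested grid intervals of lengths $r^{-n}$ on which $f$ is not constant. Differentiability at their common point makes the oscillations $O(r^{-n})$, a contradiction.

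Finally, $f$ is constant exactly when no two accepted words have second components of different values. This is an emptiness test for the product of two copies of the automaton with a fixed automaton.
\end{proof}

\subsection{Slowly growing numbers of pieces}

\begin{proof}[Proof of Theorem A(2)]
Let $T$ be the $1$-periodic function equal to $\min\{(r-1)x,\,1-x\}$ on $[0,1]$. Let $n_1,n_2,\dots$ be positive integers with $n_{j+1}\geq n_j+4$, to be chosen at the end. Let $\epsilon_1,\epsilon_2,\dots$ be independent uniform random elements of $\{0,1\}$. Set
\[
T_j(x):=r^{-n_j}T(r^{n_j}x),\qquad Y:=\sum_{j\geq1}\epsilon_jr^{-n_j},
\]
\[
f_j(x):=\E\,T_j(x+Y),\qquad f:=\sum_{j\geq1}3^{-j}f_j.
\]
We write $Y=Y_{\leq k}+Y_{>k}$ for the splitting of the sum after its $k$-th term. Clearly $0\leq f\leq1$. As $Y$ has no atoms, dominated convergence shows that $f_j'(x)=\E\,T_j'(x+Y)$ and that this function is continuous. Its values lie in $[-1,r-1]$. Thus $f$ is $C^1$ and $r$-Lipschitz.

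\medskip
We show that $f$ is nowhere locally affine. Any interval contains a grid interval $[\alpha,\alpha+r^{-m}]$ with $m=n_{k-1}+1$ for some $k\geq2$. Set $\delta:=r^{-n_k}\leq r^{-m}/8$. For $j<k$, the function $T_j$ is affine on all grid intervals of length $r^{-m}$. Moreover, $Y_{\leq k-1}\in r^{-m}\Z$ and $0\leq Y_{>k-1}<2\delta$. Hence $f_j'$ is constant on $(\alpha,\alpha+\delta)$ for $j<k$.

Both $\alpha$ and $Y_{\leq k}$ are multiples of the period $\delta$ of $T_k$, and $0\leq Y_{>k}<\delta/(4r)$. So at $x:=\alpha+\delta/(2r)$ and $y:=\alpha+3\delta/(2r)$ we have $f_k'(x)=r-1$ and $f_k'(y)=-1$. Therefore
\[
f'(x)-f'(y)\geq r\Big(3^{-k}-\sum_{j>k}3^{-j}\Big)>0.
\]

\medskip
It remains to count pieces. Suppose $n_k<n\leq n_{k+1}$, and set
\[
P(x):=\E\sum_{j\leq k}3^{-j}T_j(x+Y_{\leq k}).
\]
The function $P$ is affine on each grid interval of length $r^{-n}$, with slope in $6^{-k}\Z\cap[-r,r]$, and it maps $r^{-n}\Z$ into $6^{-k}r^{-n}\Z$. The difference $f(x)-\E\,P(x+Y_{>k})$ has period $r^{-n}$, and $0\leq Y_{>k}<2r^{-n}$. Hence the function
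\[
t\mapsto r^nf\big((a+t)/r^n\big),\qquad 0\leq t\leq1,
\]
is determined up to an integer constant by $r^nP(a/r^n)\bmod1$ and the slopes of $P$ on three consecutive grid intervals. Its graph meets at most $r+1$ squares of the column. Counting also the empty piece and the piece over $x=1$, the restriction of $f$ to $[0,1]$ satisfies
\[
\kappa_{r^n}(f)\leq C_k:=(r+1)\,6^k(2r\,6^k+1)^3+2.
\]
The number $C_k$ does not depend on the sequence $(n_j)$. We choose $n_k$ so large that $g(n)\geq C_k$ for all $n>n_k$.
\end{proof}

\section{Proof of Theorem B}

\subsection{The $C^1$ example}
Call $X\subseteq\R^d$ \textbf{almost $r$-regular} if for every $j$ we have $\kappa_{r^n}(X)\leq\log^{(j)}n$ for all large $n$. Here $\log^{(j)}$ is the $j$-th iterate of the base $2$ logarithm.

\begin{prop}\label{prop:slow}
The expansion of $(\R,<,+)$ by all almost $r$-regular sets defines only almost $r$-regular sets. It expands $\sT_r$, is type B, and is not of field-type.
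\end{prop}
\begin{proof}
The growth condition is preserved by products and by $\kappa\mapsto2^\kappa$. By Lemma~\ref{lem:count}, the almost $r$-regular sets are therefore closed under boolean operations, products with $\R$, permutations of coordinates, projections, and fibers. Equality, the order, and the graph of addition each have at most three $N$-pieces. This proves the first claim.

Consider the $r^n$-piece of $V_r$ at $(a_1,a_2,a_3)$. If $a_2\neq0$, it is empty or equal to $[0,1)\times\{(0,0)\}$. If $a_2=0$, it concerns only digits beyond the $n$-th place. It is then independent of $a_1$, and is empty for all but $r$ values of $a_3$. So $V_r$ is almost $r$-regular, and the structure is not type A.

Suppose that definable operations $\oplus,\otimes$ make an interval $I$ an ordered field. The maps $x\mapsto(u\otimes x)\oplus v$, with $u$ positive in the field, are increasing bijections of $I$ and hence continuous. Their graphs are fibers of one definable set $X$. Fix $\alpha<\beta$ in $I$. Given $N$, choose $x<y$ in $I$ with $\lfloor Nx\rfloor=\lfloor Ny\rfloor$. One of these maps sends $x$ to $\alpha$ and $y$ to $\beta$. By Lemma~\ref{lem:count}(4,5), we get $\kappa_N(X)\geq N(\beta-\alpha)$ for all $N$, a contradiction. So the structure is not of field-type, and hence not type C.
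\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Apply Theorem A(2) to a function $g$ that tends to infinity more slowly than every iterated logarithm. Then $(\sT_r,f)$ is a reduct of the structure in Proposition~\ref{prop:slow}, and it is not type A.
\end{proof}

\subsection{A decidable structure of digit sequences}
For Theorem B(2) we use a mixed base with very large digits, in which the $n$-th digit may be multiplied by $2^n$. This creates unbounded carries between neighboring digits. The digits will be so large that a given formula cannot pass such a carry from the top of a digit to its bottom.

A \textbf{parametric sentence} is a sentence with quantifiers over $\Z$, built from linear inequalities with coefficients in $\Z[\lambda]$.

\begin{fact}[{\cite{BGW}; for the second claim see also \cite[Theorems 1 and 2]{MS}}]\label{fact:BGW}
The set of $\lambda\in\N$ at which a parametric sentence holds is ultimately periodic. It is decidable whether a parametric sentence holds for all $\lambda\in\N$.
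\end{fact}

\noindent Every ultimately periodic set is described by a parametric sentence. So the set in Fact~\ref{fact:BGW} can be computed by testing all candidates in turn. For a positive integer $\lambda$, let $\sI(\lambda):=(\Q,<,+,1,\Z,x\mapsto\lambda x)$.

\begin{lem}\label{lem:periodic}
For every sentence $\theta$, the set $\{n\in\N:\sI(2^n)\models\theta\}$ is ultimately periodic and can be computed from $\theta$.
\end{lem}
\begin{proof}
Write $\theta$ with rational and integer variables, and with linear inequalities over $\Z[\lambda]$ as atoms. We remove the rational quantifiers from the inside out. We assume that $\lambda$ is so large that each of the finitely many nonzero polynomials we meet has the sign of its leading coefficient.

Consider $\exists x\,\chi$, where $x$ is rational and $\chi$ has only integer quantifiers. Each atom of $\chi$ has the form $P(\lambda)x+u+v\geq0$, where $u$ involves only the other rational variables, which are free in $\chi$, and $v$ is integer-valued. Let $S$ be the union of $\Z$ and the sets $(\Z-u)/P(\lambda)$, taken over the atoms with $P\neq0$. Whatever the values of the integer variables, no atom changes its truth value as $x$ varies between consecutive points of $S$. It thus suffices to test means of two, possibly equal, points of $S$. This replaces $\exists x\,\chi$ by a finite disjunction of formulas with two new integer quantifiers. Clearing denominators restores the form of the atoms.

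We obtain a parametric sentence that is equivalent to $\theta$ for $\lambda$ above a computable bound. For each smaller $\lambda$, the same procedure gives a sentence of Presburger arithmetic. Now apply Fact~\ref{fact:BGW}, and the ultimate periodicity of $2^n$ modulo any positive integer.
\end{proof}

Let $A$ be an ordered abelian group with distinguished elements $1$ and $b$. Let $A[n]$ be the structure on $A$ with the finitely many relations
\[
x>0,\qquad x+y=z,\qquad y=2^nx,\qquad x=j\cdot1,\qquad x=j\cdot b\qquad(|j|\leq2^{n+3}).
\]
We use two kinds of such groups. One is $\Z$ with a chosen integer $b$, which we denote by $Z_b$. The other is the lexicographic product $A^*:=\Q\times\Z$, with $1=(0,1)$ and $b=(1,0)$.

The group $A^*$ is a model of Presburger arithmetic in which $b$ exceeds all integers and is divisible by all positive integers. By effective quantifier elimination, its theory is decidable, and each of its true sentences holds in $Z_{m!}$ for all large $m$. Hence for each $n\geq1$ we can compute a positive multiple $b_n$ of $4$ such that
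\begin{equation}\label{eq:EF}
Z_{b_n}[n]\text{ and }A^*[n]\text{ satisfy the same sentences of quantifier rank }\leq n.
\end{equation}
Set $b_0:=1$.

Given groups $A_0,A_1,\dots$ as above, let $\sP(A_0,A_1,\dots)$ be the structure with the two sorts $(\N,<)$ and $\prod_nA_n$, and the following relations between sequences $x,y,z$ and an index $n$:
\[
x_n>0,\qquad x_n+y_n=z_n,\qquad y_n=2^nx_n,\qquad x_n=1,\qquad x_n=b,
\]
\[
\Lambda(x,y,n):\quad x_n=j\cdot1\text{ and }y_{n+1}=j\cdot b\text{ for some integer }j\text{ with }|j|\leq2^{n+3}.
\]

\begin{prop}\label{prop:decidable}
The structure $\sP:=\sP(Z_{b_0},Z_{b_1},\dots)$ has a decidable theory.
\end{prop}
\begin{proof}
Let $\sP_\ell$ be obtained from $\sP$ by replacing $Z_{b_n}$ with $A^*$ for all $n>\ell$. In the Ehrenfeucht--Fra\"iss\'e game of length $\ell$ on $\sP$ and $\sP_\ell$, let the second player answer an index by the same index. She answers a sequence coordinatewise, by copying for $n\leq\ell$ and by the strategies from~\eqref{eq:EF} for $n>\ell$. This wins, since each relation at index $n$ depends only on atomic formulas in $A_n[n]$ and $A_{n+1}[n+1]$. So a sentence of quantifier rank $\ell$ holds in $\sP$ if and only if it holds in $\sP_\ell$. It suffices to decide the theory of $\sP_\ell$ uniformly in $\ell$.

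Let $\mathscr Q$ be the generalized product of the structures $\sI(2^n)$ over $(\N,<)$. Its sorts are $(\N,<)$ and $\Q^\N$, and for each formula $\chi$ it has the relation $\sI(2^n)\models\chi(x_n,y_n,\dots)$. The Feferman--Vaught theorem~\cite{FV} effectively translates each sentence about $\mathscr Q$ into a monadic second-order sentence about $(\N,<)$ and finitely many sets of the form $\{n:\sI(2^n)\models\theta\}$. By Lemma~\ref{lem:periodic} and B\"uchi's theorem~\cite{Bu}, the theory of $\mathscr Q$ is decidable.

We interpret $\sP_\ell$ in $\mathscr Q$. Write the terms of a sequence $x$ as $x_n=(q_n,k_n)\in\Q\times\Z$, with $q_n=0$ for $n\leq\ell$. Represent $x$ by the two sequences $(k_n)_{n\in\N}$ and $(q_{n+1})_{n\in\N}$. The shift places $k_n$ and $q_{n+1}$ in the same factor $\sI(2^n)$. Positivity, addition, and the relations $x_n=1$ and $x_n=b$ are definable, the indices $n\leq\ell$ being treated one at a time. To multiply $x_n$ by $2^n$, apply the scalar of the $n$-th factor to $k_n$ and twice the scalar of the previous factor to $q_n$. For $n\geq\ell$, the relation $\Lambda(x,x',n)$ says that
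\[
q_n=0,\qquad k'_{n+1}=0,\qquad k_n=q'_{n+1},\qquad|k_n|\leq8\cdot2^n.
\]
Each of these conditions concerns a single factor. For each of the finitely many $n<\ell$, the relation $\Lambda$ is a finite disjunction over $j$. This interpretation is computable from $\ell$.
\end{proof}

\subsection{The nowhere differentiable example}

\begin{proof}[Proof of Theorem B(2)]
Set $B_n:=b_0b_1\cdots b_n$. We define continuous functions $f_n$ on $[0,1]$ that are affine with slope $\pm2^n$ on each grid interval of length $1/B_n$. Let $f_0(x):=x$. Suppose $f_{n-1}$ has slope $\sigma2^{n-1}$ on a grid interval of length $1/B_{n-1}$, where $\sigma=\pm1$. Let $f_n$ have the same values at the endpoints, slope $\sigma2^n$ on the first three quarters, and slope $-\sigma2^n$ on the last quarter. Then $|f_n-f_{n-1}|\leq2^{n-1}/B_{n-1}\leq2^{1-n}$. The limit $f$ is continuous and agrees with $f_n$ on the grid of mesh $1/B_n$. Its chords over the intervals of this grid have slopes $\pm2^n$, so $f$ is nowhere differentiable.

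\medskip
We interpret $(\R,<,+,f)$ in $\sP$ without parameters. Every real number is uniquely of the form $\sum_{n\geq0}x_n/B_n$ with integers $x_n$, where $0\leq x_n<b_n$ for $n\geq1$, and $x_n\neq b_n-1$ infinitely often. These sequences form a definable set, and the number is nonnegative exactly when $x_0\geq0$.

Let $w$ be an integer sequence with $|w_n|\leq2^{n+1}b_n$ for $n\geq1$. Set $u_n:=B_n\sum_{i\leq n}w_i/B_i$, so that $u_0=w_0$ and $u_{n+1}=b_{n+1}u_n+w_{n+1}$. If $\sum w_n/B_n=0$, then
\[
|u_n|\leq\sum_{i>n}2^{i+1}\frac{B_n}{B_{i-1}}\leq\sum_{j\geq0}2^{n+2+j}4^{-j}=2^{n+3}.
\]
Conversely, this bound implies $u_n/B_n\to0$. Thus for such $w$, the equation $\sum w_n/B_n=0$ is expressed by
\begin{equation}\label{eq:zero}
\exists u,v\ \big[u_0=w_0\wedge\forall n\,\big(\Lambda(u,v,n)\wedge u_{n+1}=v_{n+1}+w_{n+1}\big)\big].
\end{equation}
Taking $w_n=x_n+y_n-z_n$ defines addition.

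Now let $x\in[0,1)$ have digits $x_n$. Let $\sigma_1:=1$. Let $\sigma_{n+1}:=\sigma_n$ if $4x_n<3b_n$, and $\sigma_{n+1}:=-\sigma_n$ otherwise. Summing the increments of $f$ between successive truncations of $x$ gives
\[
f(x)=\sum_{n\geq1}\frac{2^nz_n}{B_n},\qquad z_n:=\sigma_n\min\{x_n,\tfrac32b_n-x_n\}.
\]
The sequences $\sigma$ and $z$ are definable from $x$ in $\sP$, and $|z_n|\leq b_n$. Hence~\eqref{eq:zero}, with $w_0=-y_0$ and $w_n=2^nz_n-y_n$ for $n\geq 1$, expresses $f(x)=y$. We add the value $f(1)=1$ separately.

By Proposition~\ref{prop:decidable}, the theory of $(\R,<,+,f)$ is decidable. So this structure is not type C. By Fact~\ref{fact:HW}, it is not type A and not of field-type.
\end{proof}

\section{Proof of Theorem C}

In this section $\sR$ expands $\sT_r$ and does not interpret second-order arithmetic. We identify $n\in\N$ with $r^{-n}$. This is a monadic copy of $\N$, since every subset or its complement has the form $\{n:V_r(x,r^{-n},1)\}$.

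\begin{lem}\label{lem:super}
Let $\varphi:(0,\delta]\to[0,\infty)$ be superadditive with $\inf_t\varphi(t)/t=0$. Then $r^n\varphi(r^{-n})\to0$. If $\varphi$ is definable, then $\varphi$ has a zero.
\end{lem}
\begin{proof}
For $r^{-n}\leq t$ we have $\lfloor tr^n\rfloor\varphi(r^{-n})\leq\varphi(t)$. Hence $r^n\varphi(r^{-n})$ is nonincreasing and tends to $0$. Suppose $\varphi$ is definable and positive. Let $\sigma(n)$ be the least $m$ with $r^{-m}\leq\varphi(r^{-n})$. From some $n_0$ on, $\sigma(n)-n$ is positive, nondecreasing, and unbounded. So $\sigma$ is an injection of $\{n:n\geq n_0\}$ into itself whose image omits infinitely many numbers. The omitted numbers have infinite, pairwise disjoint orbits. This contradicts Lemma~\ref{lem:coding}.
\end{proof}

Adding exact multiplication by an irrational number to $\sT_r$ gives a type C structure~\cite{FHW}. We need to exclude approximate multiplication.

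\begin{lem}\label{lem:rational}
Let $A:(0,\delta]\to\R$ be definable, and suppose that $r^nA(r^{-n})\to L\in\R$. Then $L$ is rational.
\end{lem}
\begin{proof}
Suppose not. Set $w(n,m):=\lfloor r^mA(r^{-n})\rfloor\bmod r$ and $w_j:=\lfloor r^jL\rfloor\bmod r$. The function $w(\cdot,\cdot)$ is definable. For each fixed $j$ we have $w(n,n+j)=w_j$ for all large $n$. Since $(w_j)$ is not ultimately periodic, there is a least $\ell(j)\geq1$ such that the words $w_{i+1}\cdots w_{i+\ell(j)}$, $0\leq i\leq j$, are pairwise distinct. As $r^{\ell(j)}>j$, we have $\ell(j)\to\infty$. Set $j_0:=0$ and $j_{i+1}:=j_i+\ell(j_i)$. The gaps of this sequence tend to infinity.

For $n\leq m$, let $\theta_n(m)$ be the least $m'>m$, if there is one, such that the words
\[
w(i,m+1)\cdots w(i,m'),\qquad n\leq i\leq m,
\]
are pairwise distinct. For fixed $j$ and large $n$ we have $\theta_n(n+j)=n+j+\ell(j)$. Let $\Sigma(n,m)$ say that $m$ belongs to every set that contains $n$ and is closed under $\theta_n$. Then $\Sigma$ is definable. For fixed $j$ and all large $n$,
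\begin{equation}\label{eq:sigma}
\Sigma(n,n+j)\iff j\in\{j_0,j_1,\dots\}.
\end{equation}

For a block $I$, let $\sigma(I)$ be the lexicographically first block $J$ to the right of $I$, if there is one, such that $\Sigma\cap(I\times J)$ is the graph of a bijection $I\to J$. Then $\sigma$ preserves size. Given $p\geq 1$, choose $i\geq 1$ such that both gaps next to $j_i$ exceed $p$. If $I$ has size $p$ and lies far enough to the right, then $J=I+j_i$ has the required property by~\eqref{eq:sigma}. Hence there are blocks of every size with infinite orbit.

Call two blocks with infinite orbits equivalent if their orbits meet. Let $E$ consist of the lexicographically first block of each class. Then $E$ is definable, contains a block of every size, and its elements have pairwise disjoint orbits. This contradicts Lemma~\ref{lem:coding}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $f:[0,1]\to\R$ be continuous and definable, and let $I\subseteq[0,1]$ be a closed interval. By Lemma~\ref{lem:baire}, it suffices to find a subinterval of $I$ on which $f$ is affine with rational slope.

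Lemma~\ref{lem:super}, applied to $m_f^{-1}$, shows that $f$ is Lipschitz. Let $L$ be the supremum of the slopes of the chords of $f$ over $I$. For $0<t\leq|I|$ set
\[
A(t):=\max\{f(x+t)-f(x):x,x+t\in I\},\qquad\varphi(t):=Lt-A(t).
\]
The function $A$ is definable and subadditive. Thus $\varphi$ is superadditive and nonnegative, with $\inf_t\varphi(t)/t=0$. By Lemma~\ref{lem:super}, we have $r^nA(r^{-n})\to L$. By Lemma~\ref{lem:rational}, $L$ is rational. Hence $\varphi$ is definable, and it has a zero $t$ by Lemma~\ref{lem:super}. So the nondecreasing function $x\mapsto Lx-f(x)$ is constant on a subinterval of $I$ of length $t$.
\end{proof}

\section{Proof of Theorem D}

Fix a continuous surjection $h=(h_1,h_2):[0,1]\to[0,1]^2$, and work in $(\R,<,+,h)$. We first extract from $h$ a contraction $\varphi$ and finite nets at all scales. The nets let us store an approximate orbit of $\varphi$ in finitely many reals. Following such orbits moves information between scales, and this will let us code compact sets. Exponents on functions denote iteration.

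\subsection{Nets and scales}

\begin{lem}\label{lem:nets}
There are $a_0\in(0,\frac1{10}]$, a definable superadditive increasing homeomorphism $\varphi$ of $[0,\infty)$, and a definable family of sets $D_t\subseteq[0,1]$ such that for $0<s\leq t\leq a_0$:
\begin{enumerate}
\item $\varphi(t)\leq t^3$,
\item $D_t\subseteq D_s$ and $|D_t|\leq1/\varphi(t)$,
\item $D_t$ meets $[x-t,x]$ for every $x\in[0,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $m:=m_h$ and $\psi:=m^{-1}$. For $t\leq1$, the unit square is covered by at most $2/t$ squares of side $m(t)$. So $m(t)\geq\sqrt{t/2}$, and hence $\psi(t)\leq2t^2$ for $t\leq 1$.

Let $\mu$ be the image of Lebesgue measure under $h_1$. The distribution function of $\mu$ is differentiable at some $u\in(0,1)$. So there is an integer $C$ with $\mu([u-\varepsilon,u+\varepsilon])<C\varepsilon$ for all $\varepsilon>0$. Set $Z:=h_1^{-1}(u)$. Then $h_2(Z)=[0,1]$.

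Let $E_\eta$ be the set of points of $Z$ that are endpoints of a component of $[0,1]\setminus Z$ of length at least $\eta$. Then $|E_\eta|\leq2/\eta$. The points of $[0,1]$ within $\eta$ of $Z$ form a set of measure less than $Cm(\eta)$. So for small $\eta$, every $z\in Z$ is within $Cm(\eta)$ of a point of $[0,1]$ at distance more than $\eta$ from $Z$. The component containing that point has an endpoint in $E_\eta$ within $Cm(\eta)$ of $z$. Consequently every point of $[0,1]$ is within $m(Cm(\eta))\leq Cm(m(\eta))$ of $h_2(E_\eta)$.

Set $D_t:=\{0\}\cup h_2(E_{\psi^3(t)})$ and $\varphi:=\psi^4$. For small $t$ we have $\varphi(t)\leq t^3$, $1+2/\psi^3(t)\leq1/\varphi(t)$, and $C\psi(t)\leq t/2$. These inequalities give (1), (2), and (3).
\end{proof}

Set $a_n:=\varphi^n(a_0)$. We use freely that $a_{n+1}\leq a_n^3$, and hence that $4(n+2)a_{n+1}\leq a_n$. As $\varphi^{-1}$ is increasing and subadditive,
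\begin{equation}\label{eq:back}
|\varphi^{-k}(x)-\varphi^{-k}(y)|\leq\varphi^{-k}(|x-y|)\qquad(x,y\geq0,\ k\in\N).
\end{equation}
Let $G_t$ be the set of $q\in D_t$ such that $D_t\cap(q-\varphi^2(t),q)=\emptyset$. Distinct points of $G_t$ are at least $\varphi^2(t)$ apart. From any point of $D_t$ we reach $G_t$ by moving left in steps shorter than $\varphi^2(t)$. Since $|D_t|\varphi^2(t)\leq t$, the set $G_t$ meets $[x-2t,x]$ for every $x\in[0,1]$. Define
\[
d_t(x):=x-\max(D_t\cap[0,x]),\qquad g_t(x):=x-\max(G_t\cap[0,x]).
\]
We do not yet know that the sequence $(a_n)$ is definable. An approximation will suffice.

\begin{lem}\label{lem:scales}
There is a definable copy of $(\N,<)$, with definable residue classes modulo $25$, and a definable function $n\mapsto s_n$ on it such that $a_{n+3}\leq s_n\leq a_n$.
\end{lem}
\begin{proof}
We construct nested closed intervals $I_j$ of length $4a_{25j}$, starting with $I_0:=[0,4a_0]$. Write $I_j=[\alpha,\alpha+4t]$, where $t=a_{25j}$, and set $t':=a_{25j+3}$. Choose
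\[
q\in G_t\cap[\alpha+t,\alpha+3t],\qquad p\in D_{t'}\cap[q-3t',q-2t'],
\]
and set $I_{j+1}:=[p,p+4a_{25j+25}]\subseteq[q-3t',q-t']$. Let $c$ be the common point of the $I_j$, and consider the definable set
\[
W:=\{s\in(0,a_0]:d_s(c)\geq\varphi^3(s)\}.
\]
Since $q\in G_t$, we have $d_t(c)\geq\varphi^2(t)-3t'\geq t'$. So $a_{25j}\in W$. If $a_{25j+21}\leq s\leq a_{25j+3}$, then $p\in D_s$, and $d_s(c)\leq4a_{25j+25}<\varphi^3(s)$. So $W$ misses $[a_{25j+21},a_{25j+3}]$.

Let $\beta_j:=\inf(W\cap[a_{25j+3},a_0])$, which lies in $[a_{25j+3},a_{25j}]$. By the previous paragraph, the $\beta_j$ are exactly the positive points $\beta$ of the closure of $W$ with $W\cap[\varphi^8(\beta),\beta)=\emptyset$. So they form a definable set. For $0\leq i<25$, represent $n=25j+i$ by $(\beta_j,i)$, and set $s_n:=\varphi^i(\beta_j)$.
\end{proof}

\subsection{Storing and following orbits}
We identify $\N$ with the copy from Lemma~\ref{lem:scales}. A sequence $(y_n)$ is \textbf{admissible} if $0\leq y_n\leq a_n$ for all $n$.

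\begin{lem}\label{lem:store}
There is a definable function $\rho:[0,1]^{31}\times\N\to[0,1]$ such that for every admissible $(y_n)$ there is $c$ with $|\rho(c,n)-y_n|\leq a_{n+18}$ for all $n$.
\end{lem}
\begin{proof}
Six coordinates of $c$ hold $y_0,\dots,y_5$. Call the others $c_0,\dots,c_{24}$, and for $n\geq6$ set
\[
\rho(c,n):=g_{s_{n-6}}(c_{n\bmod25}).
\]
We find each $c_i$ by nested intervals, treating the $n\geq 6$ in its residue class in increasing order. At stage $n$ we have an interval $I\subseteq[0,1]$ of length at least $3a_{n-6}$, with left endpoint $\alpha$. Set $t:=s_{n-6}$, choose $q\in G_t\cap[\alpha,\alpha+2t]$, and set
\[
I':=[q+y_n,\ q+y_n+a_{n+18}]\subseteq I.
\]
Since $2a_n<a_{n-1}\leq\varphi^2(t)$, we have $g_t(x)=x-q$ on $I'$. The length of $I'$ is at least $3a_{n+19}$, as required at stage $n+25$.
\end{proof}

We say that $c$ \textbf{stores} $(y_n)$. If $y_n=a_n$ for $n\in A$ and $y_n=0$ otherwise, then $A=\{n:\rho(c,n)>s_{n+1}\}$. Thus our copy of $\N$ is monadic.

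\begin{lem}\label{lem:follow}
For every admissible $(y_m)$ there is a definable function $\tau$ such that
\[
|\tau(m,n)-\varphi^{n-m}(y_m)|\leq(m-n+1)\,a_{n+13}\qquad\text{for all }n\leq m.
\]
\end{lem}
\begin{proof}
Let $c$ store $(y_m)$. Call $c'$ an $(m,n)$-chain if the numbers $x_i:=\rho(c',i)$ satisfy
\[
|x_m-\rho(c,m)|\leq s_{m+14},\qquad|x_i-\varphi^{-1}(x_{i+1})|\leq s_{i+14}\quad(n\leq i<m).
\]
This is a definable condition. Chains exist: let $c'$ store an admissible sequence whose $i$-th term is $\varphi^{i-m}(y_m)$ for $i\leq m$. By~\eqref{eq:back}, the difference at index $i$ is then at most $2a_{i+18}\leq s_{i+14}$.

For any chain we have $|x_m-y_m|\leq a_{m+13}$. By~\eqref{eq:back} and the triangle inequality,
\[
|x_n-\varphi^{n-m}(y_m)|\leq\sum_{i=n}^{m}\varphi^{n-i}(a_{i+13})=(m-n+1)\,a_{n+13}.
\]
Let $\tau(m,n)$ be the supremum of $x_n$ over all $(m,n)$-chains.
\end{proof}

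\begin{lem}\label{lem:all}
Every subset of every $\N^d$ is definable.
\end{lem}
\begin{proof}
Since $2na_{n+1}<a_n$, we can recursively choose an admissible $(z_n)$ with
\[
|z_n-\varphi^{n-j}(z_j)|\geq a_{n+1}\qquad\text{for all }j<n.
\]
Let $c$ store $(z_n)$. Apply Lemma~\ref{lem:follow} with $y_{2j}:=\varphi^j(z_j)$ and $y_{2j+1}:=0$. For $j\leq n\leq2j$, the number $\tau(2j,n)-\rho(c,n)$ differs from $\varphi^{n-j}(z_j)-z_n$ by at most
\[
(n+1)a_{n+13}+a_{n+18}\leq a_{n+12}.
\]
Hence $j$ is the largest $n\leq2j$ with $|\tau(2j,n)-\rho(c,n)|\leq s_{n+2}$. The set of even numbers is definable, so doubling is definable. Apply Lemma~\ref{lem:coding} to $\sigma(n):=2n$, $n\geq1$, and the set $E$ of odd numbers. Finally, $n\mapsto2n+1$ is a definable bijection $\N\to E$.
\end{proof}

\subsection{Defining compact sets}

\begin{proof}[Proof of Theorem D]
List all pairs $(n,x)$, where $x$ is a multiple of $a_{n+12}$ in $[0,a_n]$, in lexicographic order as $(\nu(m),x_m)$, $m\in\N$. If $\nu(m)=n$, then $n\leq m$ and $m+1\leq(n+1)/a_{n+12}$. Apply Lemma~\ref{lem:follow} with $y_m:=\varphi^{m-\nu(m)}(x_m)$. By Lemma~\ref{lem:all}, the function $\xi(m):=\tau(m,\nu(m))$ is definable. For $n=\nu(m)$,
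\[
|\xi(m)-x_m|\leq\frac{(n+1)\,a_{n+13}}{a_{n+12}}\leq a_{n+12}.
\]
So every point of $[0,a_n]$ is within $2a_{n+12}\leq s_{n+8}$ of a value of $\xi$.

For $x\in[0,1]$ set
\[
e_n(x):=g_{s_{n+1}}(x)\in[0,a_n],\qquad p_n(x):=x-e_n(x)\in G_{s_{n+1}}.
\]
Let $u_n(x)$ be the least $m$ with $|\xi(m)-e_n(x)|\leq s_{n+8}$. We claim that $p_0(x)$ and $u_0(x),\dots,u_n(x)$ determine $p_n(x)$. Suppose that $x$ and $x'$ have the same values of $p_n$, $u_n$, and $u_{n+1}$. Since $p_{n+1}=p_n+e_n-e_{n+1}$, we get
\[
|p_{n+1}(x)-p_{n+1}(x')|\leq2a_{n+8}+2a_{n+9}<a_{n+7}\leq\varphi^2(s_{n+2}).
\]
Both points lie in $G_{s_{n+2}}$, so they are equal. The claim follows by induction.

Let $\gamma_n(x)\in\N$ be the G\"odel number of the sequence consisting of the position of $p_0(x)$ in the finite set $G_{s_1}$, followed by $u_0(x),\dots,u_n(x)$. Lengths and entries of coded sequences are definable by Lemma~\ref{lem:all}, so $(n,x)\mapsto\gamma_n(x)$ is definable. By the claim, $\gamma_n(x)=\gamma_n(x')$ implies $|x-x'|\leq a_n$.

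Let $X\subseteq[0,1]^d$ be closed. By Lemma~\ref{lem:all}, the set
\[
A:=\{(n,\gamma_n(x_1),\dots,\gamma_n(x_d)):n\in\N,\ (x_1,\dots,x_d)\in X\}
\]
is definable. If $y\in[0,1]^d$ satisfies $(n,\gamma_n(y_1),\dots,\gamma_n(y_d))\in A$ for all $n$, then $y$ is within $a_n$ of $X$ for all $n$, and so $y\in X$. The converse is clear. Thus $X$ is definable. Every compact set is obtained from such an $X$ by an integer dilation and a translation.
\end{proof}

\end{document}
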